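\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\overset{d}{\rightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of the central limit theorem for $p$-domain functionals of stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a stationary Gaussian field on $\R^{d_1}\times\dots\times\R^{d_p}$ with separable covariance function, and let $\varphi$ have Hermite rank $R$. Under a sign condition and an integrability condition on the covariance, Leonenko, Maini, Nourdin and Pistolato proved that
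\[
\int_{t_1D_1\times\dots\times t_pD_p}\varphi(B_x)\,dx
\]
is asymptotically Gaussian exactly when one of its $p$ marginal functionals is.

We give a short proof that makes no distinction between short and long memory. An elementary pointwise inequality shows that the chaoses of order larger than $R$ can only contribute an independent Gaussian term to the limit, so that the $R$th chaos always decides the question. Neither the Breuer--Major theorem nor a long-memory reduction theorem is used. The integrability condition can be relaxed to decay at infinity, with no rate.
\end{abstract}

\section{Introduction}

Nonlinear functionals of stationary Gaussian fields are usually studied in two separate regimes. Under short memory, all the Wiener chaoses may contribute to a Gaussian limit \cite{BM83}. Under long memory, a single chaos typically dominates, and the limit need not be Gaussian \cite{DM79,T79}. This paper concerns a theorem that covers both regimes, and whose proof becomes much shorter when they are treated together.

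Let $B=(B_x)_{x\in\R^d}$, $d\ge1$, be a real Gaussian field. We always assume that it is continuous and stationary, with $B_x\sim N(0,1)$. Its \textbf{covariance function} $C(x)=\E[B_0B_x]$ is then continuous and even, with $|C|\le C(0)=1$. Let $N\sim N(0,1)$, and let $\varphi:\R\to\R$ be measurable with $0<\var(\varphi(N))<\infty$. We expand it in Hermite polynomials as
\begin{equation}\label{hermite}
\varphi=\E[\varphi(N)]+\sum_{q\ge R}a_qH_q,\qquad a_R\neq0,\qquad \sum_{q\ge R}q!\,a_q^2=\var(\varphi(N)),
\end{equation}
which defines the \textbf{Hermite rank} $R\ge1$. To a compact set $A\subset\R^d$ of positive volume we attach
\[
Y(A):=\int_A\varphi(B_x)\,dx,\qquad Y(A)[q]:=\int_AH_q(B_x)\,dx .
\]
A tilde denotes standardization: $\widetilde F=(F-\E[F])/\sqrt{\var(F)}$.

Now write $d=d_1+\dots+d_p$ and choose compact sets $D_i\subset\R^{d_i}$ of positive volume. Following Leonenko, Maini, Nourdin and Pistolato \cite{LMNP}, we call
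\[
Y(t_1,\dots,t_p):=Y(t_1D_1\times\dots\times t_pD_p)
\]
a \textbf{$p$-domain functional}. The notation $t_1,\dots,t_p\to\infty$ means $\min_it_i\to\infty$, with no constraint on the relative rates. Such limits were studied for the fractional Brownian sheet in \cite{RST,PR16}, for general separable covariances in \cite{LMNP}, and for the Gneiting class in \cite{LMNP26}.

\subsection{Separable case}

Suppose that $C$ is \textbf{separable}:
\begin{equation}\label{sep}
C(x_1,\dots,x_p)=C_1(x_1)\cdots C_p(x_p),\qquad x_i\in\R^{d_i},\quad C_i(0)=1 .
\end{equation}
Freezing all the variables of $B$ except $x_i$ gives a field $B^{(i)}$ on $\R^{d_i}$ with covariance function $C_i$. The \textbf{marginal functionals} are
\[
Y_i(t_i):=\int_{t_iD_i}\varphi(B^{(i)}_{x_i})\,dx_i ,
\]
and $Y_i(t_i)[q]$ is the same integral with $H_q$ in place of $\varphi$. We say that a covariance function $C$ \textbf{decays} if
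\begin{equation}\label{decay}
\lambda_\eps:=\vol\{x:|C(x)|>\eps\}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
Our goal is the following statement.

\begin{theorem}\label{main}
Let $\varphi$ have Hermite rank $R\geq1$. Suppose that $C$ is separable, that $C^R\ge0$, and that each $C_i$ decays. Then {\rm(a)} and {\rm(b)} below are equivalent:
\begin{enumerate}
\item[\rm(a)] for some $i\in\{1,\dots,p\}$, $\widetilde Y_i(t_i)\tod N(0,1)$ as $t_i\to\infty$;
\item[\rm(b)] $\widetilde Y(t_1,\dots,t_p)\tod N(0,1)$ as $t_1,\dots,t_p\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{LMNP}, where each $C_i$ is assumed to lie in some $L^M(\R^{d_i})$, $M<\infty$. Indeed, such a $C_i$ decays, by Markov's inequality. So does any covariance function that tends to $0$ at infinity, however slowly.
\end{remark}

The proof in \cite[Sections 3.1--3.3]{LMNP} treats Hermite polynomials first, and then splits according to the memory. For $C\in L^R$, it establishes a $p$-domain Breuer--Major theorem by means of the chaotic central limit theorem. For $C\notin L^R$, it shows that the $R$th chaos dominates, using a doubling inequality for positive definite functions, properties of covariograms and an iterated Cauchy--Schwarz argument. The marginals require a second case distinction, settled by the classical Breuer--Major theorem and the reduction theorem of Maini and Nourdin \cite{MN}.

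We keep two ideas from the Hermite case of \cite{LMNP}: contraction norms factorize, and under the sign condition the second contraction controls the others. Here the latter takes one application of the Cauchy--Schwarz inequality. Everything after the Hermite case is replaced by Theorem \ref{red} below. The only limit theorem on Wiener space that we quote is the Fourth Moment Theorem, which \cite{LMNP} also uses. We do not revisit the non-central or non-separable results of that paper.

\subsection{A reduction that does not require separability}

Assume $C^R\ge0$ and put
\[
V(A):=\int_{A^2}C(x-y)^R\,dx\,dy .
\]
This number is positive, because the integrand is non-negative and close to $1$ near the diagonal.

\begin{theorem}\label{red}
Let $\varphi$ have Hermite rank $R\ge1$. Suppose that $C^R\ge0$ and that $C$ decays. Let $(A_n)$ be compact sets of positive volume such that
\begin{equation}\label{growth}
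\vol(A_n)/V(A_n)^2\to0 .
\end{equation}
Then $\widetilde Y(A_n)\tod N(0,1)$ if and only if $\widetilde Y(A_n)[R]\tod N(0,1)$.
\end{theorem}

For dilations of a fixed set and $C\in L^M$, this equivalence can be obtained by combining the Breuer--Major theorem with the reduction in \cite{MN}; see \cite[Theorem 1.1]{MRZ}. Our contribution is a direct proof in which one never has to find out whether the chaoses of order $q>R$ are negligible. Their contractions vanish in every case (Lemma \ref{key}), so they behave like an independent, possibly degenerate, Gaussian variable. Adding such a variable neither creates nor destroys Gaussianity.

\subsection{Plan of the paper}

Section \ref{prel} lists the standard facts we use. Both theorems are proved in Section \ref{proofs}. Section \ref{examples} gives two examples concerning the decay assumption.

\section{Preliminaries}\label{prel}

\subsection{Elements of Malliavin calculus}

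The material in this subsection can be found in \cite[Chapters 2, 5 and 6]{NP}. Let $\HH$ be the closed linear span of the $B_x$ in $L^2(\Omega)$. We write $e_x$ for $B_x$ seen as a vector of $\HH$, so that $\langle e_x,e_y\rangle=C(x-y)$. The multiple Wiener--It\^o integral $I_q$ is defined on the symmetric tensor power $\HH^{\odot q}$, and $I_0$ is the identity on $\R$. Integrals of different orders are orthogonal, and
\[
\E[I_q(f)^2]=q!\,\|f\|^2,\qquad I_q(e_x^{\otimes q})=H_q(B_x).
\]

For $f\in\HH^{\odot q}$, $g\in\HH^{\odot k}$ and $0\le r\le q\wedge k$, the contraction $f\otimes_rg$ is defined by extending the rule
\[
e_x^{\otimes q}\otimes_re_y^{\otimes k}=C(x-y)^r\,e_x^{\otimes(q-r)}\otimes e_y^{\otimes(k-r)}
\]
by bilinearity and continuity. Its symmetrization is denoted by $f\widetilde\otimes_rg$. By Fubini and Cauchy--Schwarz, $\|f\widetilde\otimes_rg\|\le\|f\otimes_rg\|\le\|f\|\,\|g\|$ and
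\begin{equation}\label{mixed}
\|f\otimes_rg\|^2=\langle f\otimes_{q-r}f,\ g\otimes_{k-r}g\rangle\le\|f\otimes_{q-r}f\|\,\|g\|^2 .
\end{equation}

Let $\mathsf D$ be the Malliavin derivative and let $q,k\ge1$. If $G$ is a finite sum of multiple integrals and $\xi\in\R$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E\big[I_q(f)\,e^{\ii\xi G}\big]=\ii\xi\,\E\Big[\tfrac1q\langle \mathsf DI_q(f),\mathsf DG\rangle\,e^{\ii\xi G}\Big].
\end{equation}
The product formula gives
\begin{equation}\label{product}
\tfrac1q\langle \mathsf DI_q(f),\mathsf DI_k(g)\rangle=\sum_{r=1}^{q\wedge k}c_{q,k,r}\,I_{q+k-2r}(f\widetilde\otimes_rg),
\end{equation}
with $c_{q,k,r}=k\,(r-1)!\binom{q-1}{r-1}\binom{k-1}{r-1}$. In particular $c_{q,q,q}=q!$.

\begin{theorem}[Fourth Moment Theorem, Nualart and Peccati \cite{NuPe}]\label{fmt}
Let $q\ge2$, and let $h_n\in\HH^{\odot q}$ satisfy $\|h_n\|=1$. Then $I_q(h_n)/\sqrt{q!}\tod N(0,1)$ if and only if $\|h_n\otimes_rh_n\|\to0$ for every $1\le r\le q-1$.
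\end{theorem}

\subsection{Chaotic decomposition of the functionals}

From now on $C^R\ge0$. Given $A$, write $V=V(A)$ and
\[
f_q:=V^{-1/2}\int_Ae_x^{\otimes q}\,dx,\qquad q\ge R .
\]
The normalization is the same for all $q$. Since $|C|^q\le C^R$, we have $\|f_q\|\le\|f_R\|=1$. Integrating \eqref{hermite} gives, in $L^2(\Omega)$,
\begin{equation}\label{XZ}
\frac{Y(A)-\E[Y(A)]}{\sqrt V}=X+Z,\qquad X:=a_RI_R(f_R),\qquad Z:=\sum_{q>R}a_qI_q(f_q).
\end{equation}
In particular $\var(Y(A))\ge R!\,a_R^2V>0$, and $\widetilde Y(A)[R]=I_R(f_R)/\sqrt{R!}$.

For $(x,y,z,u)\in A^4$, set
\[
U:=C(x-y)\,C(z-u),\qquad W:=C(x-z)\,C(y-u).
\]
Swapping $y$ and $z$ swaps $U$ and $W$. Directly from the definitions,
\begin{equation}\label{contr}
\|f_q\otimes_rf_q\|^2=V^{-2}\int_{A^4}U^rW^{q-r},\qquad \int_{A^4}U^R=\int_{A^4}W^R=V^2 .
\end{equation}
Let $\alpha:=\min(|U|,|W|)$ and $\beta:=\max(|U|,|W|)$, so that $0\le\alpha\le\beta\le1$. For $1\le r\le q-1$ we have $|U^rW^{q-r}|\le\alpha\beta^{q-1}$. Also $\beta^R\le U^R+W^R$. Hence, for $1\le r\le q-1$,
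\begin{equation}\label{basic}
\|f_q\otimes_rf_q\|^2\le V^{-2}\int_{A^4}\alpha\beta^{q-1},\qquad V^{-2}\int_{A^4}\beta^R\le2 .
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{red}}\label{proofs}

We use \eqref{basic} twice: for $q=R$ in Subsection \ref{sub1}, and for $q>R$ in Subsection \ref{sub2}. The two theorems are deduced in Subsection \ref{sub3}.

\subsection{Proof of Theorem \ref{main} when \texorpdfstring{$\varphi=H_R$}{phi is a Hermite polynomial}}\label{sub1}

\begin{proposition}\label{herm}
Suppose that $C$ is separable and $C^R\ge0$. Then $\widetilde Y(t_1,\dots,t_p)[R]\tod N(0,1)$ as $t_1,\dots,t_p\to\infty$ if and only if, for some $i$, $\widetilde Y_i(t_i)[R]\tod N(0,1)$ as $t_i\to\infty$.
\end{proposition}

\begin{proof}
For $R=1$ all these variables are exactly $N(0,1)$. Let $R\ge2$, put $r_0=\min(2,R-1)$, and define
\[
\kappa(A):=\|f_R\otimes_{r_0}f_R\|^2\in[0,1].
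\]
We claim that
\begin{equation}\label{one}
\|f_R\otimes_rf_R\|^2\le2\sqrt{\kappa(A)},\qquad 1\le r\le R-1 .
\end{equation}
If $R=2$, then $r=r_0$ and this is clear. If $R\ge3$, then $C^{R-2}\ge0$, so that $\alpha^2\beta^{R-2}\le U^2W^{R-2}+W^2U^{R-2}$. Each of the last two terms has integral $\kappa(A)V^2$. By \eqref{basic} and Cauchy--Schwarz,
\[
\|f_R\otimes_rf_R\|^2\le\Big(V^{-2}\int_{A^4}\alpha^2\beta^{R-2}\Big)^{1/2}\Big(V^{-2}\int_{A^4}\beta^R\Big)^{1/2}\le2\sqrt{\kappa(A)} .
\]
By \eqref{one} and Theorem \ref{fmt}, along any sequence of sets,
\begin{equation}\label{crit}
\widetilde Y(A_n)[R]\tod N(0,1)\quad\Longleftrightarrow\quad\kappa(A_n)\to0 .
\end{equation}

Separability has not been used yet. Since $C_i$ is a restriction of $C$, we have $C_i^R\ge0$, so \eqref{crit} also holds for $B^{(i)}$ and the corresponding quantity $\kappa_i$. By \eqref{sep}, \eqref{contr} and Fubini,
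\[
\kappa(t_1D_1\times\dots\times t_pD_p)=\prod_{i=1}^p\kappa_i(t_iD_i).
\]
The factors lie in $[0,1]$, so the product tends to $0$ if one of them does. If none does, there are $c>0$ and sequences $t_{i,n}\to\infty$ with $\kappa_i(t_{i,n}D_i)\ge c$ for all $i$ and $n$. The product is then at least $c^p$ along $(t_{1,n},\dots,t_{p,n})$.
\end{proof}

\subsection{The chaoses of order larger than \texorpdfstring{$R$}{R}}\label{sub2}

In this subsection the assumptions of Theorem \ref{red} are in force. We take $A=A_n$ and omit $n$ from the notation. Limits are taken as $n\to\infty$.

\begin{lemma}\label{key}
For all $q>R$ and $1\le r\le q-1$, we have $\|f_q\otimes_rf_q\|\to0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Since $q-1\ge R$ and $\alpha,\beta\le1$,
\[
\alpha\beta^{q-1}\le\eps\,\beta^R+\mathbf 1_{\{\alpha>\eps\}} .
\]
If $\alpha>\eps$, then $x-y$, $x-z$ and $y-u$ all belong to $\{|C|>\eps\}$. Thus $\{\alpha>\eps\}\subset A^4$ has volume at most $\vol(A)\lambda_\eps^3$, and \eqref{basic} gives
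\[
\|f_q\otimes_rf_q\|^2\le2\eps+\lambda_\eps^3\,\frac{\vol(A)}{V^2}.
\]
Let $n\to\infty$, using \eqref{decay} and \eqref{growth}, and then let $\eps\to0$.
\end{proof}

The next proposition is an instance of asymptotic independence on Wiener chaos, a known phenomenon \cite{NR,NNP,Tudor} that was applied to long-memory sequences in \cite{BT}. We prove it directly, using the differential equation method of Nualart and Ortiz-Latorre \cite{NOL}.

\begin{proposition}\label{indep}
Let $X,Z$ be as in \eqref{XZ}, and set $\tau^2:=\E[Z^2]\le\var(\varphi(N))$. For every $\xi\in\R$,
\begin{equation}\label{factor}
\E\big[e^{\ii\xi(X+Z)}\big]-e^{-\xi^2\tau^2/2}\,\E\big[e^{\ii\xi X}\big]\to0 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: truncation.} The terms of $Z$ with $q>K$ have total variance at most $\eta_K:=\sum_{q>K}q!\,a_q^2$. Deleting them changes the left-hand side of \eqref{factor} by at most $|\xi|\sqrt{\eta_K}+\xi^2\eta_K/2$. This bound does not depend on $n$ and vanishes as $K\to\infty$. We may therefore assume that only finitely many $a_q$ are non-zero.

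\medskip
\textit{Step 2: products of derivatives.} For $q>R$ and $k\ge R$, expand
\[
\Gamma_{q,k}:=\tfrac1q\langle \mathsf DI_q(f_q),\mathsf DI_k(f_k)\rangle
\]
by \eqref{product}, and let $\ell=\max(q,k)>R$. Unless $r=q=k$, we have $1\le \ell-r\le\ell-1$, so \eqref{mixed} and Lemma \ref{key} give $\|f_q\otimes_rf_k\|^2\le\|f_\ell\otimes_{\ell-r}f_\ell\|\to0$. Therefore
\[
\Gamma_{q,k}-\mathbf 1_{\{q=k\}}\,q!\,\|f_q\|^2\to0\qquad\text{in }L^2(\Omega).
\]

\textit{Step 3: interpolation.} Let $G_\theta=X+\theta Z$ and $\psi(\theta)=\E[e^{\ii\xi G_\theta}]$ for $\theta\in[0,1]$. By \eqref{ibp}, Step 2 and the identity $\tau^2=\sum_{q>R}q!\,a_q^2\|f_q\|^2$,
\begin{align*}
\psi'(\theta)=\ii\xi\,\E\big[Ze^{\ii\xi G_\theta}\big]
&=-\xi^2\,\E\Big[\Big(\sum_{q>R}a_qa_R\Gamma_{q,R}+\theta\sum_{q,k>R}a_qa_k\Gamma_{q,k}\Big)e^{\ii\xi G_\theta}\Big]\\
&=-\xi^2\tau^2\theta\,\psi(\theta)+o(1),
\end{align*}
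uniformly in $\theta$. As $\tau^2$ is bounded, the derivative of $\theta\mapsto e^{\xi^2\tau^2\theta^2/2}\psi(\theta)$ tends to $0$ uniformly on $[0,1]$. Hence $e^{\xi^2\tau^2/2}\psi(1)-\psi(0)\to0$, which gives \eqref{factor}.
\end{proof}

\subsection{Reduction to the \texorpdfstring{$R$}{R}th chaos and proof of Theorem \ref{main}}\label{sub3}

\begin{proof}[Proof of Theorem \ref{red}]
Every subsequence has a further subsequence along which $\tau^2$ converges, so we may assume $\tau^2\to\tau_\infty^2$. We have $X=b\,\widetilde Y(A_n)[R]$ with $b=a_R\sqrt{R!}\ne0$, and $\var(X+Z)\to b^2+\tau_\infty^2>0$. Consequently,
\begin{align*}
\widetilde Y(A_n)\tod N(0,1)
&\iff\E\big[e^{\ii\xi(X+Z)}\big]\to e^{-\xi^2(b^2+\tau_\infty^2)/2}\quad\text{for all }\xi\\
&\iff\E\big[e^{\ii\xi X}\big]\to e^{-\xi^2b^2/2}\quad\text{for all }\xi\\
&\iff\widetilde Y(A_n)[R]\tod N(0,1),
\end{align*}
where the middle equivalence follows from Proposition \ref{indep}.
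\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check that Theorem \ref{red} applies to $B$ and to each $B^{(i)}$. We already know that $C_i^R\ge0$. Moreover $C$ decays, because $\{|C|>\eps\}\subset\prod_i\{|C_i|>\eps\}$.

It remains to verify \eqref{growth}. Let $V_i$ be the analogue of $V$ for $C_i$. Tile $\R^{d_i}$ by congruent cubes so small that $C_i(x-y)^R\ge\frac12$ whenever $x$ and $y$ lie in the same cube. For $t\ge1$, the set $tD_i$ meets $J=O(t^{d_i})$ of these cubes, say $Q_1,\dots,Q_J$. By Cauchy--Schwarz,
\[
V_i(tD_i)\ge\frac12\sum_{j=1}^J\vol(tD_i\cap Q_j)^2\ge\frac{\vol(tD_i)^2}{2J}\ge c\,\vol(tD_i),
\]
with $c>0$ independent of $t\geq 1$ and $i$. Multiplying over $i$ gives $V(A)\ge c^p\vol(A)$ for $A=t_1D_1\times\dots\times t_pD_p$. So \eqref{growth} holds, for the product sets and for each factor, along any sequence of parameters tending to infinity.

By Theorem \ref{red}, each of (a) and (b) is equivalent to the same assertion with $H_R$ in place of $\varphi$. Proposition \ref{herm} concludes the proof.
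\end{proof}

\section{Examples}\label{examples}

In both examples, $p=2$, $d_1=d_2=1$, $D_1=D_2=[0,1]$, and $C$ is given by \eqref{sep}.

\begin{example}[Logarithmic decay]
Take $C_1(x)=1/\log(e+|x|)$ and $C_2(x)=e^{-|x|}$. These are covariance functions by P\'olya's criterion, and the field has a continuous version because $1-C(x)=O(\|x\|)$. The classical Breuer--Major theorem gives $\widetilde Y_2(t_2)\tod N(0,1)$. By Theorem \ref{main}, $\widetilde Y(t_1,t_2)\tod N(0,1)$ for every $\varphi$ as in \eqref{hermite}. This case is not covered by \cite[Theorem 1]{LMNP}, since $C_1$ lies in no $L^M(\R)$ with $M<\infty$.
\end{example}

\begin{example}[Decay cannot be omitted]
Let $\Phi$ be the distribution function of $N$, and put $\varphi(x)=\Phi^{-1}(2\Phi(|x|)-1)$ for $x\neq0$ and $\varphi(0)=0$. Then $\varphi(N)\sim N(0,1)$. Away from $0$, $\varphi$ is a strictly increasing function of $|x|$, so $R=2$. Take $C_1\equiv1$ and $C_2(x)=(1+x^2)^{-1/8}$.

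The field does not depend on $x_1$. Hence $\widetilde Y_1(t_1)\sim N(0,1)$ for all $t_1$, so (a) holds, while $\widetilde Y(t_1,t_2)=\widetilde Y_2(t_2)$. Now $V_2([0,t])\le4t^{3/2}$, and $C_2^4\ge(1+t^2)^{-1/2}$ on $[-t,t]$. By \eqref{contr},
\[
\kappa_2([0,t])\ge\frac{t^4(1+t^2)^{-1/2}}{16\,t^3}\longrightarrow\frac1{16}.
\]
Applying \eqref{crit} and Theorem \ref{red} to $B^{(2)}$, we see that (b) fails.
\end{example}

\end{document}
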